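\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{Exact Discrete Models of Nonholonomic Systems%
\footnote{AMS Subject Classification 37J60, 65P10, 70F25, 93B05}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-2em}

\begin{abstract}
\noindent
This paper shows that the discrete Lagrange--d'Alembert principle, with a fixed time step and no added forces, can reproduce the dynamics of any mechanical system with linear nonholonomic constraints. On a compact set without equilibria, arbitrarily small changes of the discrete Lagrangian and constraint make the discrete map smoothly conjugate to the exact flow. The energy, the other integrals and the invariant measures then have exact discrete counterparts. The flow can also be replaced by any consistent one-step method, so the principle alone does not restrict the dynamics. For generic potentials, and for the generic $n$-dimensional Suslov top with the Moser--Veselov Lagrangian, it is enough to change the constraint.
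\end{abstract}

\tableofcontents

\section{Introduction}

A variational integrator for an unconstrained system is a symplectic map, and the exact flow is itself a variational integrator (see \cite{MV}, \cite{MW}). These two facts underlie the long-time theory and the error analysis of such schemes. McLachlan and Scovel \cite{MS} asked for the correct analog of symplectic integration under nonholonomic constraints. The standard candidate is the discrete Lagrange--d'Alembert principle of Cort\'es and Mart\'inez \cite{CM}, whose data are a discrete Lagrangian and a discrete constraint manifold.

Fedorov and Zenkov \cite{FZ} developed this principle on Lie groups and found that their discrete Suslov top and Chaplygin sleigh conserve the energy. They asked whether a discrete system can inherit the momenta and the invariant measure of the continuous one, and whether the multidimensional problems have solvable discretizations. The exact discrete flow was studied by McLachlan and Perlmutter \cite{MP}. The construction of an exact discrete model, a backward error analysis, and the preservation of volume are listed as open problems in \cite{FIM}.

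Anahory Simoes, Marrero, and Mart\'in de Diego \cite{AMM} wrote the exact flow as a discrete system by adding discrete forces to the principle. The energy can be conserved by varying the time step \cite{Co} or by abandoning the principle \cite{CFHM}. Garc\'ia-Naranjo and Jim\'enez \cite{GJ} showed how sensitive the discrete Suslov top is to the choice of the data. Modin and Verdier \cite{MoVe} gave evidence that the good behavior seen in experiments comes from reversibility, and noted that the principle is known to preserve nothing beyond the momenta of horizontal symmetries.

Our aim is to determine which dynamics the unmodified principle can produce. We compare maps up to a smooth change of variables close to the identity, as in Butcher's notion of effective order \cite{Bu}. The answer is that {\em every consistent one-step method occurs}. This holds for every Lagrangian of mechanical type and every proper constraint distribution, on any compact set without equilibria, and with discrete data arbitrarily close to the usual ones (Theorem~\ref{main}).

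Taking the method to be the flow, we obtain an exact discrete model, which inherits all integrals and invariant measures at once. Taking it to be dissipative, we obtain an equally close discretization that inherits none of the recurrent dynamics. Thus, on such sets, the principle implies no dynamical property that could play the role of symplecticity.

The main idea is to regard the discrete constraint as a feedback law for a control system, the control being a small slip across the distribution. The conjugacy equation is then a regulator equation of the type studied in \cite{IB}. We use three further ideas from elsewhere: Gromov's inversion of underdetermined linear operators \cite[\S 2.3.8]{Gr}, Coron's return method \cite{Cor}, and the modification of the data so that a given scheme becomes exact \cite{CHV}.

Section 2 fixes the notation and recasts the discrete equations as a feedback system. In Section 3 we solve the conjugacy equation under a controllability condition.

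In Section 4 we deduce that, under this condition, {\em any} consistent discrete Lagrangian has an exact model: an integrator of order $p$ needs only an $O(h^p)$ change of its constraint. We also prove that the condition holds for generic potentials. Section 5 removes the condition and contains the main theorem. In Section 6 we construct left-invariant exact models of the $n$-dimensional Suslov top.

\section{Continuous and Discrete Nonholonomic Systems}

\paragraph{The Equations of Motion.}
Let $Q$ be an $n$-dimensional Riemannian manifold, let $L=\frac12|\dot q|^2-V(q)$, and let $\D\subset TQ$ be a distribution of rank $k$, where $0<k<n$. We allow a Lie group $G$, possibly trivial, to act freely and properly on $Q$, preserving the metric, $V$, and $\D$. All objects are smooth and $G$-invariant, and we use the same letter for an object and its quotient. The {\em reduced phase space} is $M=\D^*/G$.

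Let $\pi:T^*Q\to\D^*$ be the restriction map. Its kernel is the annihilator $\D^0$. Using the metric, write a covector as $(x,\nu)$ with $x\in\D^*$ and $\nu\in\D^0$. The unconstrained Hamiltonian is
\[
H(x,\nu)=E(x)+\tfrac12|\nu|^2,
\]
where $E$ is the constrained energy. Choose invariant one-forms $A^1,\dots,A^m$ that span $\D^0$ at every point. For $u\in\R^m$ put $u\cdot A=\sum u_iA^i$ and
\begin{equation}\label{slip}
Y(x,u)=T\pi\,X_H(x,u\cdot A),\qquad X=Y(\cdot,0),\qquad B_i=\frac{\partial Y}{\partial u_i}(\cdot,0).
\end{equation}
These are vector fields on $M$. The reaction forces lie in $\D^0$ and are annihilated by $T\pi$, so $X$ is the nonholonomic vector field. Its flow is denoted by $\varphi_t$. The equation $\dot x=Y(x,u)$ describes motion with the prescribed slip velocity $(u\cdot A)^\sharp\in\D^\perp$. We write $Bu=\sum u_iB_i$.

All statements below concern compact sets modulo $G$ and sufficiently small time steps $h$. The symbol $\|\cdot\|_r$ denotes a $C^r$ norm on such a set, and $O(h^p)$ means a bound $C_rh^p$ in every one of these norms. A {\em one-step method} is a family of maps $\psi_h=\id+hX+O(h^2)$ on $M$ that is smooth in $h$ up to $h=0$.

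\paragraph{Discretizations.}
Fix an equivariant map $\rho:TQ\to Q$, defined near the zero section, with $\rho(0_q)=q$ and fiber derivative equal to the identity at $0_q$. The Riemannian exponential is an example. A function $\LL$ defined near $\D$ in $TQ$ and a fiber-preserving map $w:\D\to\D^\perp$ determine a discrete Lagrangian and a discrete constraint manifold by
\begin{equation}\label{data}
L_d\big(q,\rho(h\dot q)\big)=h\LL(q,\dot q),\qquad
\D_d=\big\{\big(q,\rho(hv+hw(v))\big)\ \big|\ v\in\D_q\big\}.
\end{equation}
The usual choice is $\LL=L$, $w=0$. A {\em consistent family} is a family $(\LL_h,w_h)$ that is smooth in $h$ up to $h=0$ and has $\LL_0=L$, $w_0=0$. The midpoint, St\"ormer--Verlet, and Moser--Veselov discretizations are of this form.

The {\em discrete Lagrange--d'Alembert equations} \cite{CM} are
\begin{equation}\label{DLA}
D_1L_d(q_j,q_{j+1})+D_2L_d(q_{j-1},q_j)\in\D^0_{q_j},\qquad (q_j,q_{j+1})\in\D_d .
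\end{equation}
Put $x_j=\pi\big(-D_1L_d(q_j,q_{j+1})\big)$. By the next lemma, this formula identifies $\D_d/G$ with an open subset of $M$ in all cases considered here. We call $T:x_j\mapsto x_{j+1}$ the {\em discrete map} of $(\LL,w)$.

\paragraph{The Constraint as a Feedback.}
\begin{lemma}\label{feedback}
Let $\LL_h$ be smooth in $h$ up to $h=0$. Suppose that $\LL_0$ agrees with $L$ to first order along $\D$ and has a nondegenerate fiber Hessian there. Let $H_0$ be the Hamiltonian of $\LL_0$.
\begin{itemize}
\item[(i)] The map $\Phi_h:-D_1L_d\mapsto D_2L_d$ is defined near $\{\nu=0\}$, is smooth up to $h=0$, and equals $\id+hX_{H_0}+O(h^2)$.
\item[(ii)] The relation $-D_1L_d(\D_d)=\{(x,\nu(x))\}$ is a one-to-one correspondence between $C^1$-small maps $w$ and $C^1$-small sections $\nu$. Smooth families correspond to smooth families, a change of such a family $\nu_h$ by $O(h^p)$ changes $w_h$ by $O(h^p)$, and $\|w\|_r\to0$ as $h$ and $\|\nu\|_r$ tend to zero.
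\item[(iii)] The discrete map is $T(x)=\pi\Phi_h(x,\nu(x))$.
\end{itemize}
\end{lemma}

\begin{proof}
In local coordinates put $y=(q_1-q_0)/h$. Then $L_d=h\Lambda_h(q_0,y)$, where $\Lambda_h$ is smooth up to $h=0$ and $\Lambda_0=\LL_0$. We have
\[
-D_1L_d=\partial_y\Lambda_h-h\,\partial_q\Lambda_h,\qquad D_2L_d=\partial_y\Lambda_h,\qquad q_1=q_0+hy .
\]
At $h=0$ both momenta reduce to the Legendre transformation of $\LL_0$. It is a diffeomorphism near $\D$ and maps $\D$ onto $\{\nu=0\}$. The implicit function theorem gives (i) and (ii). Finally, \eqref{DLA} says that $-D_1L_d(q_j,q_{j+1})=(x_j,\nu(x_j))$ and $x_{j+1}=\pi D_2L_d(q_j,q_{j+1})$, which is (iii).
\end{proof}

\section{Conjugacy by Feedback}

\paragraph{Controllable Points.}
In this section $M$ is an arbitrary manifold, $Y(x,u)$ is an arbitrary vector field depending on a small parameter $u\in\R^m$, and
\[
F_h(x,u)=x+hY(x,u)+O(h^2)
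\]
is a family of maps, smooth in $(h,x,u)$ up to $h=0$. Define $X$, $B_i$, and $\varphi_t$ from $Y$ as before.

A point $x$ is {\em controllable} if the vectors $(\varphi_t^*B_i)(x)$ span $T_xM$, where $t$ runs over all times for which $\varphi_tx$ is defined. The controllable points form an open invariant set. By variation of constants, $x$ is controllable exactly when the linearization of $\dot y=Y(y,u)$ along some segment of its orbit can be steered from zero to any state. This property of a linearization is unaffected by changes of coordinates and by substitutions $u\mapsto u_0(y)+u$.

\begin{theorem}\label{abstract}
Let $K$ be a compact set of controllable points, and let $\psi_h$ be a smooth family with $\psi_h-F_h(\cdot,0)=O(h^{p+1})$, $p\ge1$. For all small $h>0$ there are a smooth diffeomorphism $\chi_h=\id+O(h^p)$ and a smooth function $u_h=O(h^p)$, equal to the identity and to zero outside a fixed compact set, such that
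\begin{equation}\label{reg}
\chi_h(\psi_hx)=F_h\big(\chi_h(x),u_h(x)\big),\qquad x\in K .
\end{equation}
\end{theorem}

\paragraph{Remark.}
No hyperbolicity or nonresonance is assumed, and $K$ may contain equilibria. Small divisors do not appear because the linearized equation is solved by finite sums along orbits.

\medskip
\noindent{\it Proof of Theorem} \ref{abstract}.
1). {\it The equation.} Fix a Riemannian metric on $M$ and a compact neighborhood $K_1$ of $K$ that consists of controllable points. Finitely many times $t_1,\dots,t_N$ suffice for the spanning condition on $K_1$, and the orbit segments that are needed lie in a compact set. Let $\zeta$ be a compactly supported function equal to one near this set. Replace $F_h(x,u)$ by $\exp_x(\zeta(x)\exp_x^{-1}F_h(x,u))$, and do the same with $\psi_h$. This changes neither the hypotheses nor the conclusion.

Now both maps are the identity outside a compact set, $\psi=\psi_h$ is a diffeomorphism, and the fields $\varphi_{t_l}^*B_i$ span $TM$ over $K_1$. For bounded $|j|h$ the iterates $\psi^j$ are bounded in every $C^r$, and $\psi^j\to\varphi_t$ as $h\to0$, $jh\to t$.

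We look for $\chi_h(x)=\exp_xR(x)$, where $R$ is a vector field. Put $z=(R,u)$ and
\[
g_h(x,R,u)=h^{-1}\Big[(T_x\psi)^{-1}\exp_{\psi x}^{-1}F_h(\exp_xR,u)-R\Big].
\]
The bracket vanishes at $h=0$, so $g_h$ is smooth up to $h=0$. It is zero outside a fixed compact set of points $x$, and
\begin{equation}\label{gprop}
g_h(x,0,0)=O(h^p),\quad \partial_Rg_h(x,0,0)=O(h),\quad \partial_{u_i}g_0(x,0,0)=B_i(x).
\end{equation}
Equation \eqref{reg} becomes
\[
\mathcal E(z):=h^{-1}(\psi^*R-R)-g_h(\cdot,z)=0\quad\text{on } K .
\]
We use the standard interpolation, product, and composition inequalities for $C^r$ norms \cite{Ha}. No constant below depends on $h$.

\smallskip
2). {\it The linearized equation.} We claim that there is $\varepsilon>0$ with the following property. If $h$ and $\|z\|_0$ are less than $\varepsilon$, then for every vector field $e$ supported in $K_1$ the equation $\mathcal E'(z)\Delta=e$ has a solution, supported in a fixed compact set, with
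\begin{equation}\label{tame}
\|\Delta\|_r\le C_r\big(\|e\|_r+\|z\|_r\|e\|_0\big),\qquad r\ge0 .
\end{equation}
Put $a=\partial_Rg_h(\cdot,z)$ and $Z_i=(1+ha)^{-1}\partial_{u_i}g_h(\cdot,z)$, and define an operator on vector fields by $S\xi=(1+ha)^{-1}\psi^*\xi$. For $\Delta=(\xi,v)$,
\[
\mathcal E'(z)\Delta=(1+ha)\Big[h^{-1}(S-1)\xi-\sum_iv_iZ_i\Big].
\]

We have $S^j=\mathcal A_j(\psi^j)^*$. Here $\mathcal A_j$ is a product of $|j|$ factors $1+h\tilde a$, and each $\tilde a$ is a pull-back of $a$ or of $-a(1+ha)^{-1}$ by an iterate of $\psi$. Let $|j|h$ be bounded, and let $\alpha_r$ be the largest $C^r$ norm of these $\tilde a$. By \eqref{gprop}, $\alpha_0\le C\varepsilon$, and also $\alpha_r\le C_r(1+\|z\|_r)$. The Leibniz rule and interpolation bound the $C^r$ norm of a product of $s$ fields $\tilde a$ by $C_rs^r\alpha_0^{s-1}\alpha_r$. In the expansion of $\mathcal A_j$ such products have total weight at most $(|j|h)^s/s!$. Hence
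\begin{equation}\label{cocycle}
\|\mathcal A_j-1\|_0\le C\varepsilon,\qquad \|\mathcal A_j\|_r\le C_r(1+\|z\|_r).
\end{equation}

Let $j_l=\lfloor t_l/h\rfloor$. For small $\varepsilon$ the fields $S^{j_l}Z_i$ are $C^0$-close to $\varphi_{t_l}^*B_i$, so they span $TM$ over $K_1$ uniformly. Write
\[
(1+ha)^{-1}e=\sum_{l,i}f_{li}\,S^{j_l}Z_i ,
\]
taking the coefficients of least Euclidean norm at each point. They are smooth, are supported in $K_1$, and obey the bound \eqref{tame}. With $\hat f_{li}=f_{li}\circ\psi^{-j_l}$ we have $f_{li}S^{j_l}Z_i=S^{j_l}(\hat f_{li}Z_i)$. Also $S^j-1=(S-1)\Sigma_j$, where $\Sigma_j=\sum_{0\le s<j}S^s$ for $j\ge0$ and $\Sigma_j=-\sum_{j\le s<0}S^s$ for $j<0$. Therefore
\[
\xi=h\sum_{l,i}\Sigma_{j_l}(\hat f_{li}Z_i),\qquad v_i=-\sum_l\hat f_{li}
\]
is a solution. Each $\Sigma_{j_l}$ has at most $C/h$ terms, so \eqref{cocycle} gives \eqref{tame}.

\smallskip
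3). {\it Newton's method.} Let $\kappa$ be a smooth function supported in $K_1$ and equal to one on $K$. Put $z_0=0$ and $e_0=\kappa\,\mathcal E(0)$. Given $z_j$ and $e_j$, solve $\mathcal E'(z_j)\Delta_j=-e_j$ as in 2) and set
\[
z_{j+1}=z_j+\Delta_j,\qquad
e_{j+1}=\kappa\big[\mathcal E(z_{j+1})-\mathcal E(z_j)-\mathcal E'(z_j)\Delta_j\big].
\]
By induction, $\mathcal E(z_j)=e_j$ on $K$. The last bracket is the pointwise Taylor remainder of $-g_h$, so
\[
\|e_{j+1}\|_r\le C_r\|\Delta_j\|_0\big(\|\Delta_j\|_r+\|z_j\|_r\|\Delta_j\|_0\big).
\]
Let $\varepsilon_j=\|e_j\|_0$. Then $\varepsilon_{j+1}\le C\varepsilon_j^2$ and $\varepsilon_0=O(h^p)$. For small $h$ we get $\varepsilon_j\le2^{1-2^j}\varepsilon_0$ and $\|z_j\|_0\le C\varepsilon_0<\varepsilon$, so the iteration continues indefinitely.

Fix $r$ and put $y_j=\|e_j\|_r+\|z_j\|_r$. The estimates give
\[
\|\Delta_j\|_r\le C_r(\|e_j\|_r+\varepsilon_jy_j),\qquad \|e_{j+1}\|_r\le C_r\varepsilon_jy_j .
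\]
Thus $y_j$ grows at most geometrically, while $\varepsilon_j$ decays doubly exponentially. It follows that $\sum_j\|\Delta_j\|_r\le C_ry_0=O(h^p)$. The threshold for $h$ did not depend on $r$. Hence $z_j$ converges to a smooth $z=O(h^p)$ with $\mathcal E(z)=0$ on $K$. For small $h$ the map $\exp R$ is a diffeomorphism. \qed

\section{Exact Models with a Given Discrete Lagrangian}

From now on controllability refers to the system \eqref{slip}, unless another system is named. It depends only on $L$, $\D$, and $G$.

\begin{theorem}\label{given}
Let $(\LL_h,w_h)$ be a consistent family with discrete map $T_h$, and let $K\subset M$ be a compact set of controllable points. Let $\psi_h$ be a one-step method with $\psi_h-T_h=O(h^{p+1})$, $p\ge1$. For all small $h>0$ there are smooth maps $\tilde w_h=w_h+O(h^p)$ and $\chi_h=\id+O(h^p)$ such that the discrete map $\tilde T_h$ of $(\LL_h,\tilde w_h)$ satisfies
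\[
\tilde T_h\circ\chi_h=\chi_h\circ\psi_h\quad\text{on } K .
\]
\end{theorem}

\begin{proof}
Let $\nu_h$ correspond to $w_h$ in Lemma~\ref{feedback}. Apply Theorem~\ref{abstract} to $F_h(x,u)=\pi\Phi_h(x,\nu_h(x)+u\cdot A)$. Then let $\tilde w_h$ correspond to the section $\nu_h+(u_h\circ\chi_h^{-1})\cdot A$.
\end{proof}

The hypothesis on $\psi_h$ always holds with $p=1$. If $T_h$ has order $p$, one can take $\psi_h=\varphi_h$ with this $p$. The discrete Lagrangian is not changed at all.

\paragraph{Controllability for Generic Potentials.}
\begin{theorem}\label{generic}
Let $G$ be trivial, and fix the metric and the distribution. For a residual set of potentials $V$ in the Whitney $C^\infty$ topology, every point $x$ with $X(x)\ne0$ is controllable.
\end{theorem}

\begin{proof}
Work in a chart with an orthonormal frame $e_1,\dots,e_n$ whose first $k$ vectors span $\D$. Only the span of the fields $B_i$ matters, so we can write \eqref{slip} as
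\[
\dot q=\sum_{a\le k}v_ae_a+\sum_iu_ie_{k+i},\qquad \dot v_a=N_a(q,v,u)-e_aV .
\]
The functions $N_a$ are quadratic in $(v,u)$ and do not depend on $V$. Write a covector on $M$ as $\alpha=\xi\,dq+\sum y_a\,dv_a$, and identify $v$ and $y$ with vectors of $\D$. The functions
\[
f_i(\alpha)=\langle\alpha,B_i\rangle=\langle\xi,e_{k+i}\rangle+\sum_ay_a\,\partial_{u_i}N_a(q,v,0)
\]
do not depend on $V$. Along the cotangent lift $\mathcal X$ of $X$,
\[
\dot y_a=-\langle\xi,e_a\rangle-\sum_by_b\,\partial_{v_a}N_b,\qquad \dot\xi=V''(y,\cdot)+\cdots,
\]
where the omitted terms contain only first derivatives of $V$.

Suppose that $X(x)\ne0$ and $x$ is not controllable. Then $\mathcal X$ has a nonzero trajectory over the orbit of $x$ on which all $f_i$ vanish. On this trajectory $y$ cannot vanish on an interval: the equation for $\dot y$ would give $\xi|_\D=0$, and $f_i=0$ would give $\xi|_{\D^\perp}=0$. Neither can $v$ vanish on an interval, since $X(x)\ne0$. So there is a covector with $v\ne0$ and $y\ne0$ at which
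\begin{equation}\label{jets}
\mathcal X^jf_1=0,\qquad j=1,\dots,N,\quad\text{where } N=\dim T^*M+1 .
\end{equation}

By induction on $j\ge1$,
\[
\mathcal X^jf_1=V^{(j+1)}(v,\dots,v,y,e_{k+1})+\text{terms with derivatives of $V$ of order}\le j .
\]
A symmetric product of nonzero vectors is nonzero, so the first term is a nonzero linear function of the derivatives of order $j+1$. Add to $V$ a polynomial $P$ of degree at most $N+1$. By the triangular form just found, the map $(\alpha,P)\mapsto(\mathcal X^jf_1)_{j=1}^N$ is a submersion on $\{v\ne0,\ y\ne0\}$. By the parametric Sard theorem, for almost every $P$ zero is a regular value of its restriction to that $P$. Since $N>\dim T^*M$, this means that \eqref{jets} has no solution there.

Cutting $P$ off, we see that for each compact subset of $\{v\ne0,\ y\ne0\}$ over a chart, the potentials for which \eqref{jets} has no solution in this subset form an open dense set. Countably many charts and subsets suffice.
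\end{proof}

\section{Exact Models of Arbitrary Systems}

Controllability fails for many classical systems. For instance, $\langle dE,Bu\rangle$ is the power of the reaction force on the slip. So $dE$ annihilates all $B_i$ along any motion without reaction, such as straight uniform rolling. We now remove the controllability condition by allowing a small change of $\LL$ as well.

\begin{theorem}\label{main}
Suppose that $\D$ contains no nonzero vector tangent to a $G$-orbit, which is automatic for trivial $G$. Let $K\subset M$ be a compact set on which $X\ne0$, and let $\psi_h$ be any one-step method. Given $r\ge2$ and $\varepsilon>0$, there is $h_0>0$ with the following property. For each $0<h<h_0$ there are smooth data $(\LL,w)$ and a smooth embedding $\chi$ of a neighborhood of $K$ into $M$ such that
\[
\|\LL-L\|_r<\varepsilon,\qquad\|w\|_r<\varepsilon,\qquad\|\chi-\id\|_r<\varepsilon,
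\]
and the discrete map $T$ of $(\LL,w)$ satisfies
\[
T\circ\chi=\chi\circ\psi_h\quad\text{on } K .
\]
\end{theorem}

The norms are taken over fixed compact neighborhoods of $K$ and of the corresponding velocities. The proof occupies the rest of the section. We first state two consequences.

\begin{corollary}\label{cor}
Let $G$ be as in Theorem~\ref{main}, let $Q/G$ be compact, and let $K=\{E_1\le E\le E_2\}$ with $E_1>\max V$. For all small $h$, each of the following occurs for some data $(\LL,w)$ and map $\chi$ within $\varepsilon$ of $(L,0)$ and $\id$ in $C^r$.
\begin{itemize}
\item[(i)] $T^j(\chi(x))=\chi(\varphi_{jh}x)$ for all $x\in K$ and $j\in\mathbb Z$. If $f$ is any first integral and $\mu$ is any invariant measure of the flow on $K$, then $T$ preserves $f\circ\chi^{-1}$ and $\chi_*\mu$.
\item[(ii)] The function $E\circ\chi^{-1}$ decreases by at least $ch^2$ at each step taken from $\chi(K)$, where $c=E_1-\max V$. In particular, every trajectory leaves $\chi(K)$.
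\end{itemize}
\end{corollary}

\begin{proof}
At a zero of $X$ the velocity lies in $\D$ and is tangent to a $G$-orbit, so it vanishes. This is impossible on $K$. For (i) take $\psi_h=\varphi_h$. For (ii) let $\psi_h$ multiply the momentum by $e^{-h^2}$ and then apply $\varphi_h$.
\end{proof}

The corollary applies, for example, to the Veselova and Suslov tops with trivial $G$, and to the Chaplygin ball with $G$ the group of translations of the plane.

\paragraph{Remark.}
In \cite{CM} the manifold $\D_d$ is required to contain the diagonal. If $K$ does not meet the zero section, as in Corollary~\ref{cor}, we can cut $w$ off near the zero section without affecting the conjugacy, and this requirement is met.

Some hypothesis on $G$ is necessary, since invariant discrete data conserve the momenta of horizontal symmetries \cite{CM}. So is the condition $k<n$, since $T$ is symplectic for $k=n$.

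\paragraph{An Auxiliary Lagrangian.}
For a positive function $b$ on $M$ put
\[
H_b=E(x)+\tfrac12b(x)|\nu|^2 .
\]
Near $\{\nu=0\}$ this Hamiltonian has a positive definite fiber Hessian. Its Lagrangian $L_b$ agrees with $L$ to first order along $\D$. Since $X_{H_b}=X_{E\circ\pi}+bX_{|\nu|^2/2}+\frac12|\nu|^2X_{b\circ\pi}$, the system \eqref{slip} is replaced by
\[
Y_b(x,u)=X(x)+B^b(x)u+\Gamma^b(x)(u,u)+O(|u|^3).
\]
Here $B^b(x)$ depends only on $x$ and the value $b(x)$, and $B^1=B$. Moreover,
\begin{equation}\label{Gamma}
\Gamma^b(x)(u,u)=\Gamma_0(x,b(x))(u,u)+\tfrac12|u\cdot A|^2\,\Pi(x)\,db(x),
\end{equation}
where $\Gamma_0$ is smooth and $\Pi(x)\,db(x)=T\pi X_{b\circ\pi}(x,0)$. The skew-symmetric tensor $\Pi$ is the nonholonomic bracket of \cite{vdSM}.

\begin{lemma}\label{span}
The ranges of $B(x)$ and $\Pi(x)$ together span $T_xM$.
\end{lemma}

\begin{proof}
Suppose that $df(x)$ annihilates both ranges. Lift $f$ to $\D^*$ and consider the vector $X_{f\circ\pi}$ at $(x,0)\in T^*Q$. By skew-symmetry, $T\pi X_{f\circ\pi}$ is tangent to the $G$-orbit. Its projection to $Q$ lies in $\D$, because $f\circ\pi$ is constant along $\D^0$. By the hypothesis on $G$ this projection is zero, and so $T\pi X_{f\circ\pi}=0$, the action being free.

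Thus $X_{f\circ\pi}$ is vertical and lies in $\D^0$, which means that $df(x)$ is the pull-back of some $\nu\in\D^0_q$. The projection of $Bu$ to $Q$ is $(u\cdot A)^\sharp$. Choosing $u\cdot A=\nu$, we get $|\nu|^2=0$.
\end{proof}

By \eqref{Gamma}, a rapidly oscillating slip produces a mean drift that depends on $db$. We shall arrange several such drifts to cancel along each orbit. Varying their amplitudes then gives control in all directions.

\paragraph{Flow Boxes.}
Choose $\tau>0$ so that $\varphi_t$ is defined on $K$ for $-2\tau\le t\le0$, and put $K_1=\bigcup_{-\tau\le t\le0}\varphi_tK$. A {\em box} is an embedded set $\{\varphi_tz\mid z\in\Sigma,\ 0\le t\le\ell\}$, where $\Sigma$ is a compact disc of codimension one transversal to $X$.

\begin{lemma}\label{boxes}
There are a positive function $b$ and finitely many pairwise disjoint boxes of the same length $\ell$ with the properties below. Each box comes with a smooth function $\theta:\Sigma\to[0,1]$ vanishing near $\partial\Sigma$, a vector $\bar u\in\R^m$, and functions $\varrho_0,\dots,\varrho_N\in C_c^\infty(0,\ell)$ with disjoint supports. We call the part of the box over the interior of $\{\theta=1\}$ its core.
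\begin{itemize}
\item[(i)] The orbit of every point of $K_1$ crosses some core completely during the time interval $(-\tau,0)$.
\item[(ii)] For each $z\in\Sigma$ the linear map $\Theta_z:\R^m\times\R^N\to T_zM$,
\[
\Theta_z(c,\mu)=\int_0^\ell\varphi_t^*\Big(\varrho_0(t)B^bc+\tfrac12\sum_{l=1}^N\mu_l\,\varrho_l(t)^2\,\Gamma^b(\bar u,\bar u)\Big)(z)\,dt,
\]
is onto and has a null vector with all $\mu_l>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $x_0\in M$, choose $\bar u$ with $|\bar u\cdot A|^2=2$ at $x_0$. By Lemma~\ref{span} there are covectors $\beta_1,\dots,\beta_N$ for which the vectors
\[
V_l=\Gamma_0(x_0,1)(\bar u,\bar u)+\Pi(x_0)\beta_l
\]
represent the elements of a basis of $T_{x_0}M/\operatorname{range}B(x_0)$ and their negatives. The map $(c,\mu)\mapsto B(x_0)c+\sum\mu_lV_l$ is then onto and has a null vector with all $\mu_l>0$. This property persists when $B(x_0)$ and the $V_l$ are perturbed by less than some $\sigma>0$.

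In a chart at $x_0$ put $b_0=1$ and $b_l=1+\beta_l(x-x_0)$. Call a neighborhood of $x_0$ {\em good} if on it all $b_l$ are positive, and $B$ and $\Gamma^{b_l}(\bar u,\bar u)$ stay within $\sigma/2$ of $B(x_0)$ and $V_l$. By \eqref{Gamma}, small neighborhoods are good.

The field $X$ does not vanish on $K_1$. By compactness there are finitely many transversal discs, each inside a good neighborhood, such that every orbit from $K_1$ meets the interior of one of them at a time in $(-2\tau/3,-\tau/3)$. We make them disjoint one after another, as in \cite{BW}. An orbit meets the discs already treated at isolated times. Hence each point of the next disc lies inside a small subdisc (of a slight enlargement) that is moved off the earlier discs by $\varphi_t$ for an interval of arbitrarily small times $t$. Cover the disc by the interiors of finitely many such subdiscs and move them by distinct small times. We obtain disjoint discs whose interiors are met at times in $(-3\tau/4,-\tau/4)$. By compactness, we can choose the functions $\theta$ so that the interiors of the sets $\{\theta=1\}$ are already met.

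Take $\ell<\tau/4$ so small that the boxes are embedded, are disjoint, and lie in their good neighborhoods. This gives (i). Normalize the functions $\varrho_l\ge0$ by $\int\varrho_0\,dt=1$ and $\frac12\int\varrho_l^2\,dt=1$ for $l\ge1$. The slabs $\{\varphi_tz\mid z\in\Sigma,\ t\in\operatorname{supp}\varrho_l\}$ are disjoint compact sets, so there is a positive function $b$ equal to $b_l$ near the $l$th slab of each box. For small $\ell$ the maps $T\varphi_t$, $0\le t\le\ell$, are close to the identity in the charts. The averages that make up $\Theta_z$ are then within $\sigma$ of $B(x_0)$ and $V_l$, which gives (ii).
\end{proof}

\paragraph{A Controllable Copy of the Flow.}
Fix $b$ and the boxes. They do not depend on $r$, $\varepsilon$, or $h$.

\begin{lemma}\label{return}
There is a neighborhood $O$ of $K_1$ with the following property. For every $r\ge1$ and all small $\delta>0$ there are smooth maps $\chi_\delta:O\to M$ and $u_\delta:O\to\R^m$, tending to $\id$ and $0$ in $C^r$ as $\delta\to0$, such that the system
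\[
\tilde Y(x,u)=(T_x\chi_\delta)^{-1}\,Y_b\big(\chi_\delta(x),u_\delta(x)+u\big)
\]
on $O$ has $\tilde Y(\cdot,0)=X$, and every point of $K$ is controllable for it.
\end{lemma}

\begin{proof}
1). {\it Passage through a box.} Put $\omega=\delta^{-1/(r+1)}$. For $z\in\Sigma$ and $e\in T_zM$ consider the solution of $\dot y=Y_b(y,u(t))$ with $y(0)=\exp_z(\delta^2e)$ and
\begin{equation}\label{pulse}
u(t)=\delta\,\alpha(t)\cos(\omega t)\,\bar u+\delta^2\varrho_0(t)\,c,\qquad\alpha=\sum_{l=1}^Na_l\varrho_l .
\end{equation}
Put $\zeta(t)=\varphi_{-t}y(t)$ and define $e'$ by $\zeta(\ell)=\exp_z(\delta^2e')$. We claim that, as $\delta\to0$,
\begin{equation}\label{exit}
e'=e+\Theta_z(c,a_1^2,\dots,a_N^2)+o(1).
\end{equation}
Here and below $o(1)$ is meant with all derivatives in $(z,e,a,c)$, uniformly on compact sets.

Let $B_t=\varphi_t^*B^b$ and $\Gamma_t=\varphi_t^*\Gamma^b$, so that $\dot\zeta=B_t(\zeta)u+\Gamma_t(\zeta)(u,u)+O(|u|^3)$. Treat $\omega$ as an independent parameter. The right-hand side and its derivatives in $(\zeta,\delta,a,c)$ are bounded uniformly in $\omega$. Hence, in coordinates, $\zeta=z+\delta\zeta_1+\delta^2\zeta_2+O(\delta^3)$ uniformly in $\omega$, where
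\begin{align*}
\zeta_1(t)&=\int_0^t\alpha(s)\cos(\omega s)\,B_s(z)\bar u\,ds,\\
\zeta_2(\ell)&=e+\int_0^\ell\Big(\varrho_0B_sc+\alpha^2\cos^2(\omega s)\,\Gamma_s(\bar u,\bar u)
+\alpha\cos(\omega s)\,D(B_s\bar u)\,\zeta_1\Big)ds .
\end{align*}
Integration by parts gives $\zeta_1(t)=O(\omega^{-1})$. Since $\alpha$ has compact support in $(0,\ell)$, it also gives $\zeta_1(\ell)=O(\omega^{-r-2})=o(\delta)$. Finally, $\cos^2(\omega s)$ can be replaced by $\frac12$ with an error $O(\omega^{-1})$. This proves \eqref{exit}.

By Lemma~\ref{boxes}(ii) and a partition of unity, $\Theta_z$ has a null vector $(c^0,\mu^0)$ that is smooth in $z$ and has all $\mu^0_l>0$. It also has a smooth right inverse $P_z$. For small $\eta\in T_zM$ put
\[
(c,\mu)=(c^0,\mu^0)+P_z\eta,\qquad a_l=\sqrt{\mu_l}.
\]
Then $e'=e+\eta+o(1)$. For $e$ in a fixed small ball, the implicit function theorem gives a smooth solution $\eta=-e+o(1)$ of the equation $e'=0$. Let $(a,c)$ be the resulting parameters. The {\em standard control} for the entry data $(z,e)$ is \eqref{pulse} with the parameters $(\theta(z)a,\theta(z)^2c)$. By \eqref{exit} it produces
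\begin{equation}\label{reset}
e'=(1-\theta^2)\,e+o(1),\qquad\text{and}\qquad e'=0\ \text{ if }\ \theta(z)=1 .
\end{equation}
It vanishes near the boundary of the box.

\smallskip
2). {\it Gluing.} The points whose orbits cross a core completely during $(-\tau,0)$ form an open set containing $K_1$. Let $O$ be a neighborhood of $K_1$ with compact closure in this set. For $x\in O$ let $t_0<0$ be the exit time of such a crossing. Start at $y(t_0)=\varphi_{t_0}x$ and solve $\dot y=Y_b(y,u)$ up to $t=0$ by the following rule. While $\varphi_tx$ is outside the boxes, use $u=0$. When $\varphi_tx$ enters a box at $z$, write $y=\exp_z(\delta^2e)$ and use the standard control for $(z,e)$. Set
\[
\chi_\delta(x)=y(0),\qquad u_\delta(x)=u(0).
\]

Free motion between boxes transforms the scaled error $e$ by a map that vanishes at $e=0$ and is bounded with all derivatives, uniformly in $\delta$. At most $\tau/\ell+1$ boxes are met. By \eqref{reset} and induction, all entry errors are $o(1)$, together with their derivatives in $x$. So the construction makes sense for small $\delta$.

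The result does not depend on the choice of $t_0$, because the error is reset to zero at the exit of every core. The maps $\chi_\delta$ and $u_\delta$ are smooth, since locally they are finite compositions of smooth maps and the controls vanish near the boundaries of the boxes. Each derivative along the flow costs at most a factor $\omega$. Hence
\[
\|\chi_\delta-\id\|_r+\|u_\delta\|_r\le C\delta\omega^r=C\delta^{1/(r+1)} .
\]
By construction, $t\mapsto\chi_\delta(\varphi_tx)$ solves $\dot y=Y_b(y,u_\delta(\varphi_tx))$. This means that $\tilde Y(\cdot,0)=X$.

\smallskip
3). {\it Controllability.} The orbit of $x\in K$ stays in $K_1\subset O$ during $[-\tau,0]$ and crosses a core. On this crossing the control is \eqref{pulse}, with all $a_l$ bounded away from zero. By \eqref{exit} and Lemma~\ref{boxes}(ii), the derivative of the endpoint $y(\ell)$ with respect to $(a,c)$ is onto for small $\delta$. So the linearization of $Y_b$ along this trajectory can be steered from zero to any state. The system $\tilde Y$ differs from $Y_b$ by a change of coordinates and a feedback substitution, and therefore $x$ is controllable for $\tilde Y$.
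\end{proof}

\noindent{\it Proof of Theorem} \ref{main}.
Let $\Phi_h$ be the map of Lemma~\ref{feedback} for $\LL_h=L_b$, and put $F_h(x,u)=\pi\Phi_h(x,u\cdot A)$. Fix a small $\delta$ in Lemma~\ref{return}. On compact subsets of $O$,
\[
\tilde F_h(x,u):=\chi_\delta^{-1}F_h\big(\chi_\delta(x),u_\delta(x)+u\big)=x+h\tilde Y(x,u)+O(h^2).
\]
Theorem~\ref{abstract} applies on $O$ to $\tilde F_h$ and $\psi_h$ with $p=1$, and gives $\chi_h$ and $u_h$. Put
\[
\chi=\chi_\delta\circ\chi_h,\qquad\nu=\big((u_\delta\circ\chi_h+u_h)\circ\chi^{-1}\big)\cdot A .
\]
Then $\pi\Phi_h(\chi(x),\nu(\chi(x)))=\chi(\psi_hx)$ on $K$. Let $w$ correspond to $\nu$. By Lemma~\ref{feedback}, the discrete map $T$ of $(L_b,w)$ satisfies $T\circ\chi=\chi\circ\psi_h$ on $K$. Taking first $\delta$ and then $h$ small, we make $\|\chi-\id\|_r$ and $\|w\|_r$ as small as we wish.

It remains to replace $L_b$ by a function close to $L$. The difference $f=L_b-L$ vanishes on $\D$ together with its differential. For $v\in\D$ and $v'\in\D^\perp$ define
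\[
\LL(v+v')=L(v+v')+f(v+w(v))+\big\langle\partial_{v'}f(v+w(v)),\,v'-w(v)\big\rangle .
\]
Then $\|\LL-L\|_r\le C\|w\|_r$, where $C$ does not depend on $\delta$ or $h$. Moreover, $\LL$ and $L_b$ have the same differential along the graph of $w$. Equations \eqref{DLA} involve only the differential of $L_d$ at points of $\D_d$. Hence $(\LL,w)$ has the same discrete map as $(L_b,w)$. \qed

\section{The Suslov Problem on $SO(n)$}

For an LL system one has $Q=G$ and $M=\mathfrak d^*$, where $\mathfrak d\subset\mathfrak g$ is the constraint subspace. With $\rho(g,g\omega)=g\exp\omega$, the data \eqref{data} reduce to a function $l_d$ on $G$ and an admissible displacement submanifold
\[
\mathcal S=\{\exp h(\omega+w(\omega))\mid\omega\in\mathfrak d\}.
\]
Equations \eqref{DLA} become the discrete Euler--Poincar\'e--Suslov equations of \cite{FZ}. Theorem~\ref{main} does not give left-invariant models, but Theorem~\ref{given} does, and it allows relative equilibria.

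\paragraph{The Continuous and Discrete Tops.}
Let $G=SO(n)$, $n\ge3$, and let the inertia operator be $\mathbb I\omega=J\omega+\omega J$ with $J$ symmetric and positive definite. Following \cite{FK}, write the mass tensor and the admissible angular velocities as
\[
J=\begin{pmatrix}J'&c\\c^T&J_n\end{pmatrix},\qquad
\omega=\begin{pmatrix}0&v\\-v^T&0\end{pmatrix},\qquad v\in\R^{n-1}.
\]
Put
\[
\Lambda=J'+J_nI,\qquad P=|c|^2I-cc^T,\qquad\mathbb A=P\Lambda^{-1}.
\]
Up to constants, the discretization of \cite{FZ} consists of the Moser--Veselov Lagrangian $l_d(W)=h^{-1}\operatorname{tr}J(I-W)$ and $\mathcal S=\exp\mathfrak d$.

\begin{theorem}\label{suslov}
Suppose that $c$ and $J'c$ are linearly independent and that $\sqrt{J_n^2+|c|^2}-J_n$ is not an eigenvalue of $\mathbb A$. Let $K=\{E_1\le E\le E_2\}\subset\mathfrak d^*$ with $E_1>0$. For all small $h$ there is an admissible displacement submanifold, given by some $w=O(h^2)$, for which the discrete Euler--Poincar\'e--Suslov map with the Moser--Veselov Lagrangian satisfies
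\[
T\circ\chi_h=\chi_h\circ\varphi_h\quad\text{on } K,\qquad\chi_h=\id+O(h^2).
\]
\end{theorem}

The hypotheses hold for an open dense set of mass tensors. Indeed, when $c$ is rescaled, $\mathbb A/|c|^2$ does not change, whereas $(\sqrt{J_n^2+|c|^2}-J_n)/|c|^2$ is strictly monotone in $|c|$.

\medskip
\noindent{\it Proof of Theorem} \ref{suslov}.
The function $h^{-2}\operatorname{tr}J(I-e^{h\omega})$ is smooth in $h$ and equals $\frac12\langle\mathbb I\omega,\omega\rangle$ at $h=0$. So the discretization of \cite{FZ} is a consistent family. Its body momenta at the two ends of a step are $h^{-1}(WJ-JW^T)$ and $h^{-1}(JW-W^TJ)$, where $W=e^{h\omega}$. They are interchanged by $h\mapsto-h$. Hence $T_{-h}=T_h^{-1}$, and $T_h-\varphi_h=O(h^3)$. By Theorem~\ref{given}, it suffices to show that every nonzero point of $\mathfrak d^*$ is controllable.

The free equations are $\mathbb I\dot\omega=[J,\omega^2]$. The restriction of the momentum to $\mathfrak d$ is its upper right block, which equals $x=\Lambda v$. Thus $X$ is given by
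\[
\Lambda\dot v=\langle c,v\rangle v-|v|^2c .
\]
This flow conserves $\langle\Lambda v,v\rangle$, and
\[
\frac d{dt}\langle c,\Lambda v\rangle=\langle c,v\rangle^2-|c|^2|v|^2\le0 ,
\]
with equality only on the line $\R c$. So every nonzero orbit accumulates at a nonzero point of this line of equilibria. The controllable points form an open invariant set, and it is enough to consider these equilibria. By homogeneity we can take $v=c$. The linearization of $X$ there is $\dot x=\mathbb Ax$.

A slip is a matrix $\eta$ for which $\mathbb I\eta$ has zero upper right block, that is,
\[
\eta=\begin{pmatrix}N&y\\-y^T&0\end{pmatrix},\qquad N\in so(n-1),\qquad y=-\Lambda^{-1}Nc .
\]
The corresponding field $B$ is the upper right block of $[J,\omega\eta+\eta\omega]$, namely
\[
(J'-J_nI)Nv-2\langle v,y\rangle c+\langle c,y\rangle v+\langle c,v\rangle y .
\]
At $v=c$ it equals $(J'-J_nI-\mathbb A)Nc$, and $Nc$ runs over $c^\perp$.

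If this equilibrium is not controllable, the annihilator of the fields $e^{-t\mathbb A}B$ is a nonzero subspace invariant under $\mathbb A^T$. The matrix $\mathbb A^T=\Lambda^{-1}P$ is similar to a positive semidefinite one. So there are a real vector $\xi\ne0$ and a number $\kappa\ge0$ with
\[
P\xi=\kappa\Lambda\xi,\qquad\big(\Lambda-(2J_n+\kappa)I\big)\xi\in\R c .
\]
If $\kappa=0$, then $\xi$ is parallel to $c$, and so is $J'c$. If $\kappa>0$, then $\xi$ is not parallel to $c$. Eliminating $\Lambda\xi$ gives $(|c|^2-2J_n\kappa-\kappa^2)\xi\in\R c$, and therefore $\kappa=\sqrt{J_n^2+|c|^2}-J_n$. Both cases are excluded by the hypotheses. \qed

\paragraph{Remark.}
The momentum dynamics of this discrete top is $x_j=\chi_h(\varphi_{jh}\chi_h^{-1}x_0)$. In every dimension it is thus reduced to the continuous problem by a smooth change of variables, although we have no closed formula for that change. The argument does not cover the Chaplygin sleigh, whose straight motions have zero reaction and are not controllable.

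\section{Conclusions}

Away from equilibria, the discrete Lagrange--d'Alembert principle admits exact models of all mechanical systems with linear constraints, up to a smooth change of variables close to the identity. These models preserve modified forms of the energy and of all other integrals and invariant measures. By the same construction the principle admits every other one-step method. Conservation laws such as those found in \cite{FZ} are therefore properties of particular discrete data, and a general backward error analysis that yields a conserved energy cannot follow from the principle alone.

These are existence results. The data are obtained by an infinite iteration, the change of variables is in general part of the model, and Theorem~\ref{main} gives no rate of convergence in $h$. We do not know whether that theorem extends to neighborhoods of equilibria, or whether every LL system has a left-invariant exact model.

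\end{document}
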